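\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\sfz}{\mathsf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bart}{Bar}
\allowdisplaybreaks

\title{Well-posedness and invariant measures of the matrix stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix stochastic heat equation of Krajenbrink and Le Doussal (2024) is a noncommutative version of the KPZ equation. Its unknown is a field of positive $d\times d$ matrices, and its noise coefficient is only $1/2$-H\"older continuous at the boundary of the cone. We prove that the equation on the whole line has a unique global strong solution for every nondegenerate initial measure of at most exponential growth, and that the solution is positive definite at all positive times. It is the weak noise limit of a general class of matrix polymers, including the inverse-Wishart polymer of Arista--Bisi--O'Connell (2023). We also prove the predicted invariance of Brownian motion on the cone and extend it to a $d$-parameter family. In each of these stationary states, the logarithm of the ratio of two consecutive leading minors has the space-time law of a stationary solution of the scalar KPZ equation.
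\end{abstract}

\section{Introduction}

The KPZ equation is usually studied through the stochastic heat equation
\begin{align}\label{eq:she}
\partial_tu=\tfrac12\partial_x^2u+u\,\xi,\qquad t>0,\ x\in\R,
\end{align}
where $\xi$ is a space-time white noise and the height function is $\log u$. Three facts are at the base of this theory: (I) the solution is global, unique, and strictly positive \cite{Mue91, BC95}; (II) it is the limit of directed polymers in weak disorder \cite{AKQ14}; and (III) Brownian motion is invariant for $\log u$, up to a shift of the height \cite{BG97}. For systems of KPZ type, local solutions are available in great generality \cite{Hai14, BGHZ22}. Global results require more structure, such as the trilinear condition on constant couplings used on the circle by Funaki and Hoshino \cite{FH17}.

A different kind of structure comes from integrable probability. O'Connell \cite{OC21} and Arista, Bisi, and O'Connell \cite{ABO23} found solvable polymer models whose partition functions are positive definite matrices. Krajenbrink and Le Doussal \cite{KLD24} then introduced the \emph{matrix stochastic heat equation}
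\begin{align}\label{eq:mshe}
\partial_tZ=\tfrac12\partial_x^2Z+Z^{1/2}\,\xi\,Z^{1/2},\qquad t>0,\ x\in\R.
\end{align}
Here $Z(t,x)$ is a real positive $d\times d$ matrix and $\xi$ is a white noise with values in symmetric matrices. By formal computations they identified \eqref{eq:mshe} as the continuum limit of the inverse-Wishart (or matrix log-gamma) polymer, and Brownian motion on the cone of positive matrices as its invariant measure. Stationary measures of the lattice model were studied rigorously by Barraquand and Ouyang \cite{BO25}. As far as we know, none of (I)--(III) has been proved for \eqref{eq:mshe} with $d\ge2$.

The obstacle is that the equation is no longer linear. At $Z=\diag(1,\eps)$, the noise in the off-diagonal entry has size $\sqrt\eps$, whichever square root is used. The resulting H\"older exponent $1/2$ is below the threshold $3/4$ of the general theory of pathwise uniqueness, even for scalar equations \cite{MP11, MMP14}. Nor can we simply stop the solution near the boundary of the cone, because the condition number of $Z(t,\cdot)$ need not be bounded on the line.

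Our first aim is to prove (I) and (II) for \eqref{eq:mshe} (Theorems \ref{thm:law} and \ref{thm:strong} below). The proof rests on three properties. Every quadratic form $v^\top Zv$ solves \eqref{eq:she} with its own noise, and this controls $Z^{-1}$. The equation is self-dual, and this gives uniqueness in law by the method of Mytnik \cite{Myt98}. Finally, the square root is Lipschitz continuous when errors are measured relative to the matrix itself. We therefore measure errors relative to the mean of the solution. This produces an inhomogeneous kernel, of which we need only an upper estimate, and a random Lipschitz constant, of which we need only high integrability.

Our second aim is to prove (III), in a stronger form than predicted (Theorems \ref{thm:stationary} and \ref{thm:riemann} below). There is an invariant Brownian motion for every drift vector in $\R^d$. In these stationary states, each of the $d$ natural height functions has exactly the law of a scalar KPZ solution. In particular, each has fluctuations of order $t^{1/3}$ with the Baik--Rains limit law.

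Section \ref{sec:martingale} defines the solutions and bounds their moments, and Section \ref{sec:duality} proves the duality. Section \ref{sec:polymer} constructs the solution as a limit of polymers. Pathwise uniqueness is the subject of Section \ref{sec:pathwise}, and the invariant measures that of Section \ref{sec:invariant}.

\section{Martingale solutions and their moments}\label{sec:martingale}

In this section, we formulate the equation and collect the estimates which follow from the scalar case.

\subsection{Notations}

Let $\bbS$ be the space of real symmetric $d\times d$ matrices, and let $\bbS_+$ and $\bbS_{++}$ be the cones of positive semidefinite and positive definite matrices. We write
$$
|A|=(\tr AA^\top)^{1/2},\qquad \Gamma(A,B)=\tr(ABAB)=\Gamma(B,A).
$$
The noise is $\xi=\sum_iE_i\xi_i$, where $(E_i)$ is an orthonormal basis of $\bbS$ and the $\xi_i$ are independent scalar space-time white noises. The norm of $L^k(\Omega)$ is $\|\cdot\|_k$. The symbol $\lesssim$ hides constants, which may depend on $d$ and on a fixed time horizon $T$.

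Let $\mcM$ be the set of $\bbS_+$-valued Radon measures $\mu$ on $\R$ with $\int e^{-a|x|}\tr\mu(dx)<\infty$ for some $a>0$. We call $\mu$ \emph{nondegenerate} if $\mu([-r_0,r_0])\in\bbS_{++}$ for some $r_0$. We identify functions with measures and set $\langle\mu,\phi\rangle=\int\tr(\phi\,d\mu)$. Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, let $P_t$ be the convolution with $p_t$, and set $m(t,x)=P_t\mu(x)$. For $0<t\le T$,
\begin{align}\label{eq:m}
\tr m(t,x)\lesssim t^{-1/2}e^{a|x|},\qquad\int_\R e^{-a|x|}\tr m(t,x)\,dx\lesssim1.
\end{align}

For $A\in\bbS_{++}$, let $\ell(A)$ be the lower triangular matrix with positive diagonal such that $A=\ell(A)\ell(A)^\top$. Let $D_i(A)$ be the $i$-th leading principal minor, with $D_0=1$. We define
$$
h_i(A)=\log\frac{D_i(A)}{D_{i-1}(A)}=\log\ell(A)_{ii}^2,\qquad
\chi_\gamma(A)=\exp\sum_{i=1}^d\gamma_ih_i(A),\qquad\rho_i=\frac{d+1-2i}4.
$$
Computing $\int e^{-x^\top Ax}dx$ in polar coordinates gives
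\begin{align}\label{eq:sphere}
(\det A)^{-1/2}=\int_{|v|=1}(v^\top Av)^{-d/2}\,dv,
\end{align}
where $dv$ is the uniform probability measure. By monotone convergence, this also holds for singular $A\in\bbS_+$, with both sides infinite.

\subsection{Martingale solutions}

\begin{defi}\label{def:solution}
An adapted continuous random field $Z:(0,\infty)\times\R\to\bbS_+$ on a filtered probability space is a \emph{martingale solution} starting from $\mu\in\mcM$ if it has the following properties. We write $Z_t=Z(t,\cdot)$ and $Z_0=\mu$.
\begin{itemize}
\item[(i)] (Integrability) For each $T$, there is $b>0$ such that $\int_0^T\!\int_\R e^{-b|x|}\,\E|Z(t,x)|^2dxdt<\infty$.
\item[(ii)] (Martingale property) For each $\phi\in C_c^\infty(\R;\bbS)$,
$$
M_t(\phi)=\langle Z_t,\phi\rangle-\langle\mu,\phi\rangle-\frac12\int_0^t\langle Z_s,\phi''\rangle ds,\qquad t\ge0,
$$
is a continuous martingale with quadratic variation $\int_0^t\!\int_\R\Gamma(\phi(y),Z(s,y))dyds$.
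\end{itemize}
We say that $Z$ is \emph{driven by} $\xi$ if $\xi$ is a white noise for the same filtration $(\mcF_t)$ and
$$
M_t(\phi)=\int_0^t\!\!\int_\R\tr\big(Z^{1/2}\phi Z^{1/2}\xi(ds,dy)\big).
$$
\end{defi}

\begin{lem}\label{lem:congruence}
Let $A$ be a deterministic $d'\times d$ matrix. If $Z$ is a martingale solution starting from $\mu$, then $AZA^\top$ is a martingale solution of size $d'$ starting from $A\mu A^\top$.
\end{lem}

\begin{proof}
Use the test function $A^\top\phi A$ and the identity $\Gamma(A^\top\phi A,Z)=\Gamma(\phi,AZA^\top)$.
\end{proof}

\subsection{Moment bounds}

We use the following known facts. Let $\mathcal U(t,x;z)$ be the mild solution of \eqref{eq:she} starting from $\delta_z$. For each $t>0$, the ratio $\mathcal U(t,x;z)/p_t(x-z)$ is positive, and its law does not depend on $x$ and $z$. It has finite moments of all positive orders \cite{BC95, AKQ14} and of all negative orders \cite{MF14}.

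\begin{lem}\label{lem:scalar}
Let $d=1$ and let $u$ be a martingale solution starting from $\nu$. If $\nu=0$, then $u=0$. Otherwise, for every integer $k$, the moment $\E(u(t,x)/P_t\nu(x))^k$ is bounded on $(0,T]\times\R$ by a constant depending only on $k$ and $T$.
\end{lem}

\begin{proof}
By scaling, the ratio $\mathcal U/p$ at time $t\le T$ has the law of the same ratio at time $T$ for the noise $\beta\xi$, where $\beta=(t/T)^{1/4}$. The latter is the conditional expectation, given $\xi$, of the ratio for the white noise $\beta\xi+\sqrt{1-\beta^2}\,\xi'$, where $\xi'$ is an independent copy. By Jensen's inequality, the $k$-th moment of $\mathcal U/p$ is thus bounded for $t\le T$.

The field $\bar u(t,x)=\int\mathcal U(t,x;z)\nu(dz)$ is a mild solution. The ratio $\bar u/P_t\nu$ is an average of the ratios $\mathcal U/p$, so Jensen's inequality gives the asserted bound for $\bar u$. By \eqref{eq:m}, $\bar u$ satisfies Definition \ref{def:solution}-(i).

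On an extension of the probability space, $u$ is driven by a white noise and satisfies the mild equation for almost every $(t,x)$; see \cite{KS88, Shi94} for these standard steps. Construct $\bar u$ from that noise. For large $b$, the function $F(t)=\int e^{-b|x|}\E|u-\bar u|^2(t,x)dx$ is integrable on $(0,T)$, and It\^o's isometry gives $F(t)\lesssim\int_0^t(t-s)^{-1/2}F(s)ds$. Hence $F=0$ almost everywhere. The bound extends to every $(t,x)$ by the continuity of $u$ and Fatou's lemma.
\end{proof}

\begin{prop}\label{prop:moments}
Let $Z$ be a martingale solution starting from $\mu$, and let $k\ge1$. On $(0,T]\times\R$ we have $\|Z(t,x)\|_k\lesssim\tr m(t,x)$. If $\mu$ is nondegenerate, then $\hat Z:=m^{-1/2}Zm^{-1/2}$ satisfies
\begin{align}\label{eq:moments}
\|\hat Z(t,x)\|_k+\|\hat Z(t,x)^{-1}\|_k\lesssim1.
\end{align}
The constants depend only on $d$, $k$, and $T$.
\end{prop}

\begin{proof}
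The first bound follows from $|Z|\le\tr Z$ and Lemmas \ref{lem:congruence} and \ref{lem:scalar}. For the second, fix $(t,x)$ and a unit vector $v$, and apply the same lemmas with $A=v^\top m(t,x)^{-1/2}$. Since $Am(t,x)A^\top=1$, each positive or negative moment of $v^\top\hat Z(t,x)v$ is bounded uniformly in $v$. This bounds all moments of $\tr\hat Z$ and, by \eqref{eq:sphere}, all moments of $(\det\hat Z)^{-1}$. Finally, $|\hat Z^{-1}|\lesssim(\tr\hat Z)^{d-1}/\det\hat Z$.
\end{proof}

\begin{rem}
By the first bound and a cutoff, Definition \ref{def:solution}-(ii) extends to test functions which, with two derivatives, decay faster than any exponential. If $\mu$ has compact support, it extends to test functions of exponential growth. If $Z$ is driven by $\xi$, testing against $p_{t+\delta-s}(x-\cdot)$ and letting $\delta\downarrow0$ gives, for each $(t,x)$,
\begin{align}\label{eq:mild}
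Z(t,x)=m(t,x)+\int_0^t\!\!\int_\R p_{t-s}(x-y)\,Z(s,y)^{1/2}\,\xi(ds,dy)\,Z(s,y)^{1/2}.
\end{align}
\end{rem}

\section{Self-duality}\label{sec:duality}

In this section, we turn the symmetry of $\Gamma$ into a duality. The argument follows Mytnik's treatment of mutually catalytic branching \cite{Myt98}.

\begin{prop}\label{prop:duality}
Let $Z$ and $Y$ be martingale solutions starting from $\mu\in\mcM$ and $\psi\in C_c(\R;\bbS_+)$, defined on the two factors of a product probability space. For any $t_0\ge0$, $A\in\mcF_{t_0}$ in the filtration of $Z$, and $t>0$,
\begin{align}\label{eq:duality}
\E\big[1_A\,e^{-\langle Z_{t_0+t},\psi\rangle}\big]=\E\big[1_A\,e^{-\langle Z_{t_0},Y_t\rangle}\big].
\end{align}
\end{prop}

\begin{proof}
Write $X_s=Z_{t_0+s}$. For $\delta\in(0,1]$, set
$$
\Phi(s,r)=1_A\,e^{-\langle X_s,P_\delta Y_r\rangle}\in[0,1],\qquad F(s,r)=\E\Phi(s,r).
$$
By Proposition \ref{prop:moments}, for all $b$ and $k$,
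\begin{align}\label{eq:Ydecay}
\|Y_r(x)\|_k+\|P_\delta Y_r(x)\|_k\lesssim e^{-b|x|}
\end{align}
uniformly in $r\le T$ and $\delta$. Almost surely, $P_\delta Y_r$ is an admissible test function for $X$, and $P_\delta X_s$ is one for $Y$. We apply It\^o's formula to each factor while the other is fixed. It shows that $F$ is absolutely continuous in each variable, with
\begin{align*}
\partial_sF&=\frac12\E\Big[\Phi\Big(-\langle X_s,\partial_x^2P_\delta Y_r\rangle+\int\Gamma(X_s,P_\delta Y_r)dx\Big)\Big],\\
\partial_rF&=\frac12\E\Big[\Phi\Big(-\langle\partial_x^2P_\delta X_s,Y_r\rangle+\int\Gamma(P_\delta X_s,Y_r)dx\Big)\Big].
\end{align*}
Both are integrable on $[0,T]^2$, by independence, \eqref{eq:Ydecay}, and Definition \ref{def:solution}-(i). The terms with $\partial_x^2$ are equal. Integrating $\partial_sF-\partial_rF$ over the triangle $\{s,r\ge0,\ s+r\le T\}$, we obtain
\begin{align}\label{eq:triangle}
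\Big|\int_0^T\big(F(t,0)-F(0,t)\big)dt\Big|
\le\int_{[0,T]^2}\!\int_\R\E\big|\Gamma(X_s,P_\delta Y_r)-\Gamma(P_\delta X_s,Y_r)\big|\,dx\,dsdr.
\end{align}

We compare both terms on the right with $\Gamma(X_s,Y_r)$, using
$$
|\Gamma(B,C)-\Gamma(B,C')|\le|B|^2\,|C-C'|\,(|C|+|C'|).
$$
By continuity and \eqref{eq:Ydecay}, $P_\delta Y_r(x)\to Y_r(x)$ in $L^2(\Omega)$ for every $(r,x)$. So the first difference tends to zero by dominated convergence. For large $b$, the strong continuity of the heat semigroup gives $P_\delta X\to X$ in $L^2(\mathbb P\otimes ds\otimes e^{-b|x|}dx)$. With \eqref{eq:Ydecay}, this shows that the second difference tends to zero.

Thus the right-hand side of \eqref{eq:triangle} vanishes as $\delta\downarrow0$, while $F(t,0)$ and $F(0,t)$ converge to the two sides of \eqref{eq:duality}. These are continuous in $t>0$, and $T$ is arbitrary.
\end{proof}

\section{Convergence of matrix polymers}\label{sec:polymer}

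In this section, we construct the martingale solution and show that it is the common limit of a class of lattice models.

\subsection{Matrix polymers}

We work on the lattice of points $(t,x)=(\eps^2n,\eps j)$, where $n\ge0$ and $j$ are integers and $n+j$ is even. Functions on it are extended by affine interpolation on the rescaling of a fixed periodic triangulation.

\begin{defi}\label{def:polymer}
Let $W^\eps(t,x)=I+\sqrt{\eps/2}\,\eta^\eps(t,x)$ be i.i.d.\ $\bbS_+$-valued matrices such that, for all $A\in\bbS$ and $k\ge1$,
$$
\E\eta^\eps=0,\qquad\lim_{\eps\downarrow0}\E(\tr A\eta^\eps)^2=|A|^2,\qquad\limsup_{\eps\downarrow0}\|\eta^\eps\|_k<\infty.
$$
Given $Z^\eps(0,\cdot)$ with values in $\bbS_+$, the \emph{matrix polymer} is defined by
$$
\bar Z^\eps(t,x)=\frac{Z^\eps(t-\eps^2,x-\eps)+Z^\eps(t-\eps^2,x+\eps)}2,\qquad
Z^\eps=(\bar Z^\eps)^{1/2}\,W^\eps\,(\bar Z^\eps)^{1/2}.
$$
Its initial measure is $\mu^\eps=2\eps\sum_xZ^\eps(0,x)\delta_x$.
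\end{defi}

Weights with a fixed bounded $\eta$ are the simplest example. For the main example we recall the Bartlett decomposition (see \cite{Mui82}). The measure $\vol(dA)=(\det A)^{-(d+1)/2}dA$ on $\bbS_{++}$ is invariant under inversion and under $A\mapsto GAG^\top$ for invertible $G$. For $s\in(0,\infty)^d$, let $\Bart(s)$ be the law of the lower triangular matrix $U$ with independent entries such that $U_{ii}>0$, $U_{ii}^2\sim\mathrm{Gamma}(s_i)$, and $U_{ij}\sim N(0,1/2)$ for $i>j$. In the coordinates $A=UU^\top$ and $A=(U^\top U)^{-1}$, the measure $\vol$ is proportional to $\prod_iU_{ii}^{-i}dU$ and $\prod_iU_{ii}^{i-d-1}dU$ respectively. Hence, for $U\sim\Bart(s)$, the densities with respect to $\vol$ are proportional to
\begin{align}\label{eq:bartlett}
\begin{aligned}
&\chi_{(s_i+(i-1)/2)_i}(A)\,e^{-\tr A}&&\text{for }A=UU^\top,\\
&\chi_{(-s_i-(d-i)/2)_i}(A)\,e^{-\tr A^{-1}}&&\text{for }A=(U^\top U)^{-1}.
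\end{aligned}
\end{align}

\begin{exam}\label{exam:wishart}
Set $\alpha=\eps^{-1}+\frac12$ and $\theta=2\alpha+\frac{d-1}2$. Let $V$ have the inverse-Wishart law, which is proportional to $(\det V)^{-\theta}e^{-\tr V^{-1}}\vol(dV)$, and let $W^\eps=2\eps^{-1}V$.

By \eqref{eq:bartlett}, $V=(U^\top U)^{-1}$ with $s_i=\theta-\frac{d-i}2$. In particular $1/V_{11}\sim\mathrm{Gamma}(2\alpha)$, so $\E W^\eps=I$ by rotation invariance. Write $U=\sqrt\theta(I+X)$. In each $L^k$ we have $X=O(\sqrt\eps)$ and $W^\eps=I-X-X^\top+O(\eps)$. The variances of $2X_{ii}$ and $X_{ij}$ are asymptotic to $\eps/2$ and $\eps/4$. Thus Definition \ref{def:polymer} applies.

The field $\sfZ(n,j)=\eps^nZ^\eps(\eps^2n,\eps j)$ is the polymer of \cite{ABO23}:
\begin{align}\label{eq:wishart}
\sfZ(n+1,j)=(A+B)^{1/2}\,V\,(A+B)^{1/2},\qquad A=\sfZ(n,j-1),\quad B=\sfZ(n,j+1).
\end{align}
\end{exam}

\subsection{Existence and uniqueness in law}

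\begin{thm}\label{thm:law}
Let $\mu\in\mcM$.
\begin{itemize}
\item[(1)] There exists a martingale solution $Z$ starting from $\mu$. Its law $\mathbf P_\mu$ is unique, and it is a Markov process.
\item[(2)] Suppose that deterministic initial measures satisfy $\mu^\eps\to\mu$ vaguely, and that $\sup_\eps\int e^{-a|x|}\tr\mu^\eps(dx)<\infty$ for some $a$. Then the law of the matrix polymer $Z^\eps$ converges to $\mathbf P_\mu$ for the locally uniform topology on $(0,\infty)\times\R$.
\item[(3)] If $\mu$ is nondegenerate, then almost surely $Z(t,x)\in\bbS_{++}$ for all $t>0$ and $x\in\R$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:random}
By (2), $\mathbf P_\mu$ is measurable in $\mu$. For random $\mu$, we define the law of the solution as the mixture of the $\mathbf P_\mu$. Then (2) extends to random $\mu^\eps$ independent of the weights, provided that they converge in law and $\int e^{-a|x|}\tr\mu^\eps(dx)$ is tight. To see this, apply Skorokhod's representation along subsequences to the pair formed by the measure and this integral, and condition on the pair.
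\end{rem}

\begin{proof}
Every $\mu$ has an approximation as in (2), given by $Z^\eps(0,x)=(2\eps)^{-1}\mu([x-\eps,x+\eps))$. So we start from the polymers. The first three steps follow the martingale method used for the scalar equation in \cite{BG97}.

Let $p^\eps_t(x)$ be $(2\eps)^{-1}$ times the probability that the simple random walk is at $j$ after $n$ steps. For lattice points with $0<t\le t'$ and $\varrho=|t-t'|^{1/2}+|x-x'|$,
\begin{align}\label{eq:walk}
p_t^\eps(x)\lesssim t^{-1/2}e^{-cx^2/t},\qquad|p_t^\eps(x)-p_{t'}^\eps(x')|\lesssim\varrho^{1/2}t^{-3/4}.
\end{align}
The first is the usual Gaussian bound. For the second, use $p_t^\eps(x)=\frac1{2\pi}\int_{|\omega|\le\pi/2\eps}\cos^n(\eps\omega)e^{i\omega x}d\omega$ together with $\cos^n(\eps\omega)\le e^{-t\omega^2/2}$ and $|1-\cos^{n'-n}(\eps\omega)e^{i\omega(x'-x)}|\lesssim(\varrho|\omega|)^{1/2}$.

\medskip\noindent
{\bf (1) Moment bounds.} Let $m^\eps(t,\cdot)=p_t^\eps*\mu^\eps$, which satisfies the lattice version of \eqref{eq:m}. Set
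$$
\Xi=2\eps(Z^\eps-\bar Z^\eps)=\sqrt{2\eps^3}\,(\bar Z^\eps)^{1/2}\eta^\eps(\bar Z^\eps)^{1/2}.
$$
Iterating the recursion gives
\begin{align}\label{eq:duhamel}
\bar Z^\eps(t,x)=m^\eps(t,x)+\sum_{0<s<t}\sum_yp^\eps_{t-s}(x-y)\,\Xi(s,y).
\end{align}
Fix $k\ge2$ and let $\eps$ be small. In lexicographic order the summands are martingale differences, and $\|\Xi\|_k^2\lesssim\eps^3\|\bar Z^\eps\|_k^2$. By the inequalities of Burkholder and Minkowski,
$$
\|\bar Z^\eps(t,x)\|_k^2\lesssim(\tr m^\eps(t,x))^2+\eps^3\sum_{0<s<t}\sum_yp^\eps_{t-s}(x-y)^2\,\|\bar Z^\eps(s,y)\|_k^2.
$$
Let $f(t)$ be the least constant such that $\|\bar Z^\eps(t,x)\|_k^2\le f(t)e^{a|x|}\tr m^\eps(t,x)$ for all $x$. We bound one factor of the kernel by $p^\eps_{t-s}(x-y)e^{a|y|}\lesssim(t-s)^{-1/2}e^{a|x|}$, and use the semigroup property for the other. By induction on $t$, $f$ is finite and
$$
f(t)\lesssim t^{-1/2}+\eps^2\sum_{0<s<t}(t-s)^{-1/2}f(s).
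$$
One iteration removes the singularity of the kernel. Gronwall's lemma then yields
\begin{align}\label{eq:discretemoment}
\|\bar Z^\eps(t,x)\|_k^2\lesssim t^{-1/2}e^{a|x|}\tr m^\eps(t,x).
\end{align}

\noindent
{\bf (2) Tightness.} Let $(t,x)$ and $(t',x')$, with $t\le t'$, lie in a fixed compact subset of $(0,\infty)\times\R$. Interpolating the two bounds \eqref{eq:walk}, we have $|p_t^\eps(x-z)-p_{t'}^\eps(x'-z)|\lesssim\varrho^{1/4}e^{-a|z|}$. So the increment of $m^\eps$ is $O(\varrho^{1/4})$. Moreover, for $0<s<t$,
$$
\eps\sum_y\big(p^\eps_{t-s}(x-y)+p^\eps_{t'-s}(x'-y)\big)e^{a|y|}\tr m^\eps(s,y)\lesssim1.
$$
This follows from the first bound of \eqref{eq:m} if $s\ge t/2$, and from the second otherwise. By \eqref{eq:walk} and \eqref{eq:discretemoment}, the squared $L^k$ norm of the increment of the sum in \eqref{eq:duhamel} is therefore at most a constant times
$$
\varrho^{1/2}\eps^2\sum_{0<s<t}(t-s)^{-3/4}s^{-1/2}+\eps^2\sum_{t\le s<t'}(t'-s)^{-1/2}\lesssim\varrho^{1/2}.
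$$
Also, $\|Z^\eps-\bar Z^\eps\|_k\lesssim\sqrt\eps$, and distinct lattice points have $\varrho\ge\eps$. Thus the increments of $Z^\eps$ are $O(\varrho^{1/4})$ in each $L^k$. By Kolmogorov's criterion, the laws are tight and every limit point $Z$ is locally H\"older continuous.

\medskip\noindent
{\bf (3) Identification of limit points.} Definition \ref{def:solution}-(i) holds with $b=2a$, by \eqref{eq:discretemoment} and Fatou's lemma. Given $\phi\in C_c^\infty$, let $\Delta_\eps\phi=\eps^{-2}(\phi(\cdot+\eps)+\phi(\cdot-\eps)-2\phi)$ and $\langle Z_t^\eps,\phi\rangle_\eps=2\eps\sum_x\tr(Z^\eps(t,x)\phi(x))$. Then
$$
M_t^\eps:=\langle Z^\eps_t,\phi\rangle_\eps-\langle\mu^\eps,\phi\rangle-\frac{\eps^2}2\sum_{0\le s<t}\langle Z^\eps_s,\Delta_\eps\phi\rangle_\eps
=\sum_{0<s\le t}\sum_y\tr\big(\phi(y)\Xi(s,y)\big)
$$
is a martingale. Its predictable bracket is
$$
\langle M^\eps\rangle_t=(1+o(1))\,2\eps^3\sum_{0<s\le t}\sum_y\Gamma(\phi(y),\bar Z^\eps(s,y)),
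$$
where the $o(1)$ is uniform, and $2\eps^3$ is the area of a lattice cell.

By \eqref{eq:discretemoment}, $M^\eps_t$ and $\langle M^\eps\rangle_t$ are bounded in each $L^k$, and the times $s\le\delta$ contribute $O(\sqrt\delta)$ in $L^1$ to the drift and to the bracket. On $[\delta,t]$ the Riemann sums converge by step (2). Hence the martingale properties of $M^\eps$ and $(M^\eps)^2-\langle M^\eps\rangle$ pass to the limit for $t>0$, in the natural filtration of $Z$. Since $\E M_t(\phi)^2\lesssim\sqrt t$, Doob's inequality gives continuity at $t=0$. Thus $Z$ is a martingale solution.

\medskip\noindent
{\bf (4) Uniqueness in law.} For each $\psi\in C_c(\R;\bbS_+)$, fix a martingale solution $Y$ starting from $\psi$, which exists by step (3). Let $Z$ be any martingale solution. By \eqref{eq:duality}, $\E[e^{-\langle Z_{t_0+t},\psi\rangle}|\mcF_{t_0}]$ is a measurable function of $Z_{t_0}$, and this function depends only on $t$ and $\psi$. The functions $e^{-\langle\cdot,\psi\rangle}$ form a multiplicative class which generates the Borel $\sigma$-field of $C(\R;\bbS_+)$. Hence $Z$ is Markov, and by induction on $n$ the law of $(Z_{t_1},\dots,Z_{t_n})$ is determined by $\mu$. This proves assertions (1) and (2).

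\medskip\noindent
{\bf (5) Positivity.} The smallest eigenvalue $\lambda_{\min}(Z)$ is locally H\"older continuous with some deterministic exponent $\gamma>0$. By \eqref{eq:moments}, $\lambda_{\min}(Z)^{-2/\gamma}$ is almost surely locally integrable on $(0,\infty)\times\R$. A zero of $\lambda_{\min}(Z)$ would contradict this.
\end{proof}

\section{Pathwise uniqueness}\label{sec:pathwise}

In this section, we fix a nondegenerate $\mu\in\mcM$ and show that the solution is a function of the noise.

\subsection{Estimates relative to the mean}

\begin{lem}\label{lem:lipschitz}
Let $m,A_0,A_1\in\bbS_{++}$ satisfy $K^{-1}m\le A_0,A_1\le Km$. Then for all $H\in\bbS$,
$$
\big|m^{-1/2}\big(A_1^{1/2}HA_1^{1/2}-A_0^{1/2}HA_0^{1/2}\big)m^{-1/2}\big|\le2K^2|H|\,\big|m^{-1/2}(A_1-A_0)m^{-1/2}\big|.
$$
\end{lem}

\begin{proof}
Let $C=A_1-A_0$ and $g=(A_0+uC)^{1/2}$ for $0\le u\le1$, so that $\dot gg+g\dot g=C$. In an eigenbasis of $g$, with eigenvalues $g_i$,
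$$
(g^{-1}\dot g)_{ij}=\frac{g_j}{g_i+g_j}\,(g^{-1}Cg^{-1})_{ij}.
$$
The matrices $g^{-1}m^{1/2}$ and $m^{-1/2}g$ have operator norms at most $\sqrt K$. Therefore $|g^{-1}\dot g|\le K|m^{-1/2}Cm^{-1/2}|$. It remains to integrate
$$
\frac d{du}(gHg)=g\big\{(g^{-1}\dot g)H+H(g^{-1}\dot g)^\top\big\}g.\qedhere
$$
\end{proof}

For $0<s<t$, we define the kernel
$$
q(t,x;s,y)=p_{t-s}(x-y)\tr\big(m(t,x)^{-1}m(s,y)\big).
$$
The trace bounds the squared operator norm of $m(t,x)^{-1/2}m(s,y)^{1/2}$. Hence, for $A\in\bbS$,
\begin{align}\label{eq:frame}
p_{t-s}(x-y)\big|m(t,x)^{-1/2}A\,m(t,x)^{-1/2}\big|\le q(t,x;s,y)\big|m(s,y)^{-1/2}A\,m(s,y)^{-1/2}\big|.
\end{align}
If the support of $\mu$ is sparse, $q$ need not be concentrated near $y=x$. For this reason we use the time dependent weight $w(t,x)=e^{t|x|/T}$.

\begin{lem}\label{lem:kernel}
Let $r\ge1$. For $0<s<t\le T$ and $x\in\R$,
$$
\int_\R q(t,x;s,y)^r\,w(s,y)\,dy\lesssim\Big(\frac1s+\frac1{t-s}\Big)^{(r-1)/2}w(t,x).
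$$
The same bound holds with $w$ replaced by $1$.
\end{lem}

\begin{proof}
The positive measure $\pi(dz)=p_t(x-z)\tr(m(t,x)^{-1}\mu(dz))$ has mass $d$. Put $\sigma=s(t-s)/t$. By the formula for the Brownian bridge,
$$
q(t,x;s,y)=\int p_\sigma(y')\,\pi(dz),\qquad y':=y-x-(1-s/t)(z-x).
$$
So $q^r\le d^{r-1}\int p_\sigma(y')^r\pi(dz)$, which gives the unweighted bound.

Take $r_0$ with $\mu([-r_0,r_0])\in\bbS_{++}$, and set $\zeta(z)=(|z-x|-|x|-r_0)_+$. We have $m(t,x)\ge c\,p_t(|x|+r_0)I$ for some $c>0$. Hence, on $\{\zeta>0\}$,
$$
\pi(dz)\lesssim\exp\Big(-\frac{\zeta^2+2\zeta|x|}{2T}\Big)\tr\mu(dz).
$$
Since $|z|\le2|x|+r_0+\zeta$, on $\{\zeta\ge2aT\}$ this is at most a constant times $e^{-\zeta^2/2T+a\zeta}e^{-a|z|}\tr\mu(dz)$. It follows that $\int e^\zeta d\pi\lesssim1$, uniformly in $(t,x)$.

Next, $|y|\le(2-s/t)|x|+r_0+\zeta+|y'|$ and $s(2-s/t)\le t$. Thus $w(s,y)\le w(t,x)e^{r_0+\zeta+|y'|}$. We conclude by $\int p_\sigma(y')^re^{|y'|}dy'\lesssim\sigma^{-(r-1)/2}$.
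\end{proof}

\subsection{Strong solutions}

\begin{thm}\label{thm:strong}
Let $\mu\in\mcM$ be nondegenerate. Two solutions starting from $\mu$ and driven by the same noise on the same filtered space coincide almost surely. For every white noise $\xi$, there exists a solution driven by $\xi$ and adapted to its completed natural filtration.
\end{thm}

\begin{rem}
Nondegeneracy costs no generality. If $v^\top\mu v=0$, then $Zv=0$ by Lemma \ref{lem:scalar}, and the equation restricts to the orthogonal complement of these vectors.
\end{rem}

\begin{proof}
Let $Z$ and $Z'$ be two such solutions. Define the fields
$$
\delta=|\hat Z-\hat Z'|,\qquad K=|\hat Z|+|\hat Z'|+|\hat Z^{-1}|+|(\hat Z')^{-1}|.
$$
By \eqref{eq:moments}, each of their moments is bounded on $(0,T]\times\R$. We fix $r=21/10$ and $k=42$, so that $1/r+1/k=1/2$.

\medskip\noindent
{\bf (1) Localization.} For $R\ge1$, let
$$
\tau_R=\inf\Big\{t>0\,;\,\int_0^t\!\!\int_{s|y|\le R}s\,K(s,y)^{2k}\,dyds\ge R^2\Big\}.
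$$
At $t=T$ the integral has expectation $O(R)$. Hence $\mathbb P(\tau_R<T)\lesssim1/R$.

\medskip\noindent
{\bf (2) Integral inequality.} Set $f(t,x)=\E[\delta(t,x)^r1_{t\le\tau_R}]$ and write $q=q(t,x;s,y)$. By \eqref{eq:mild}, \eqref{eq:frame}, Lemma \ref{lem:lipschitz}, and the Burkholder--Davis--Gundy inequality,
$$
f(t,x)\lesssim\E\Big(\int_0^{t\wedge\tau_R}\!\!\int_\R q^2K^4\delta^2\,dyds\Big)^{r/2}.
$$
On $\{s|y|\le R\}$, we write $qK^2\delta=(s^{1/k}K^2)(s^{-1/k}q\delta)$ and apply H\"older's inequality in $(s,y)$. Up to time $\tau_R$, the $L^k$ norm of the first factor is at most $R^{2/k}$. On $\{s|y|>R\}$, we apply Jensen's inequality to the measure $q^2dyds$, whose mass is bounded by Lemma \ref{lem:kernel}. There we also use the moment bounds and $1\le e^{-R/T}w(s,y)$. The result is
$$
f(t,x)\lesssim R^{1/10}\int_0^t\!\!\int_\R s^{-1/20}q^rf(s,y)\,dyds+e^{-R/T}\int_0^t\!\!\int_\R q^2w(s,y)\,dyds.
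$$
Let $F(t)$ be the supremum of $f/w$ over $(0,t]\times\R$, which is finite. Lemma \ref{lem:kernel} gives
$$
\frac{f(t,x)}{w(t,x)}\lesssim R^{1/10}\int_0^t\Big(\frac1s+\frac1{t-s}\Big)^{3/5}F(s)\,ds+e^{-R/T}.
$$

\noindent
{\bf (3) Removal of the localization.} The last kernel is bounded in $L^{3/2}(0,t)$, uniformly in $t\le T$. Therefore $F(t)^3\lesssim R^{3/10}\int_0^tF(s)^3ds+e^{-3R/T}$, and Gronwall's lemma yields
$$
F(T)^3\lesssim\exp\big(CR^{3/10}-3R/T\big).
$$
The constants do not depend on $R$. Letting $R\to\infty$ and using step (1), we get $\delta(t,x)=0$ almost surely for each $(t,x)$. By continuity, $Z=Z'$.

\medskip\noindent
{\bf (4) Strong existence.} Let $Z$ be a martingale solution and let $M(ds,dy)$ be the martingale measure determined by the $M_t(\phi)$. By Theorem \ref{thm:law}-(3), we can define $\xi=Z^{-1/2}M Z^{-1/2}$. Since $\Gamma(Z^{-1/2}\phi Z^{-1/2},Z)=|\phi|^2$, L\'evy's characterization shows that $\xi$ is a white noise, and $Z$ is driven by it. Weak existence and pathwise uniqueness imply strong existence, by the Yamada--Watanabe theorem in the general form of \cite{Kur14}.
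\end{proof}

\section{Invariant measures}\label{sec:invariant}

In this section, we obtain the stationary states from the inverse-Wishart polymer. The scalar profile is stationary only after division by its value at the origin. Here the division is replaced by a congruence.

\subsection{Brownian motions on the cone}

\begin{defi}
Let $\beta$ be a lower triangular matrix of independent Brownian motions, with variance $1/4$ per unit length on the diagonal and $1/2$ below it. For $\lambda\in\R^d$, let $L^\lambda$ solve the It\^o equation
\begin{align}\label{eq:L}
dL^\lambda=L^\lambda\Big(d\beta+\big(\tfrac12\diag\lambda+\tfrac18I\big)dx\Big),\qquad L^\lambda(0)=I,\quad x\ge0.
\end{align}
Let $(L^\lambda(-x))_{x\ge0}$ be an independent solution of the same equation with $-\lambda$ in place of $\lambda$. We call $B^\lambda=L^\lambda(L^\lambda)^\top$ the \emph{Brownian motion with drift vector} $\lambda$.
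\end{defi}

The processes $h_i(B^\lambda)$ are independent two-sided standard Brownian motions with drifts $\lambda_i$. In particular, different vectors $\lambda$ give different laws.

\subsection{The stationary inverse-Wishart polymer}

We use the notation of Example \ref{exam:wishart}, with $\eps$ so small that $\alpha>\max_i|\lambda_i|$. A \emph{path} is a sequence of lattice sites $(n(j),j)$ with $n(j)\ge-1$ and $n(j+1)-n(j)=\pm1$. Write $\sfZ_j$ for the value at its $j$-th site. We call the path \emph{stationary} if the increments $\ell(\sfZ_j)^{-1}\ell(\sfZ_{j+1})$ are independent and are distributed as
$$
U_+\ \text{ on down steps},\qquad U_-^{-1}\ \text{ on up steps},\qquad\text{where }U_\pm\sim\Bart\big((\alpha\pm\lambda_i)_i\big).
$$
We choose the initial values, independently of the weights, so that $\sfZ(0,0)=I$ and the zigzag path between the levels $0$ and $-1$ is stationary. The values at level $-1$ are auxiliary.

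The next lemma is proved by the corner-flipping argument of Sepp\"al\"ainen \cite{Sep12}, who treated $d=1$. For matrices, stationary measures with inverse-Wishart increments appear in \cite{KLD24, BO25}. We need a vector parameter and the second assertion, so we give the whole proof.

\begin{lem}\label{lem:burke}
Every path is stationary. Moreover, the law of the array $\sfz(n,j)=\exp h_d(\sfZ(n,j))$, $n\ge0$, depends only on $\alpha$ and $\lambda_d$, and not otherwise on $d$.
\end{lem}

\begin{proof}
It suffices to consider paths on $|j|\le J$ with end points $(0,\pm J)$, where $J$ is large and even. Each is reached from the initial zigzag by finitely many flips, where a flip replaces a local minimum $(n-1,j)$ by $(n+1,j)$. We apply the congruence by $\ell(\sfZ(0,-J))^{-1}$ to all values. This makes the left end value equal to $I$, and changes neither the increments nor the ratios of values of $\sfz$.

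Set $\kappa_s(A,B)=\det(AB^{-1})^se^{-\tr(AB^{-1})}$ and $\gamma=\lambda-\rho$. Note that
$$
\alpha+\lambda_i+\tfrac{i-1}2=\tfrac\theta2+\gamma_i,\qquad\alpha-\lambda_i+\tfrac{d-i}2=\tfrac\theta2-\gamma_i.
$$
By \eqref{eq:bartlett}, an up step from $A$ to $B$ has density proportional to $\kappa_{\theta/2}(A,B)\chi_\gamma(B)/\chi_\gamma(A)$ with respect to $\vol(dB)$. For a down step, the arguments of $\kappa_{\theta/2}$ are exchanged. Thus a path is stationary exactly when the joint density of its values is proportional to
\begin{align}\label{eq:pathdensity}
\chi_\gamma(\sfZ_J)\prod_{\text{edges}}\kappa_{\theta/2}(\text{value at the lower end},\ \text{value at the upper end}).
\end{align}

Consider a flip of a stationary path. Let $S$ be the value removed, $A$ and $B$ its neighbors, and $N$ the new value. By \eqref{eq:wishart}, the conditional density of $N$, given all values constructed so far, is a constant times $\kappa_\theta(A+B,N)$. This rule is invariant under congruences, so our normalization does not affect it. Put $C=A^{-1}+B^{-1}$. Since $\det C=\det(A+B)/\det(AB)$,
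$$
\kappa_{\theta/2}(S,A)\,\kappa_{\theta/2}(S,B)\,\kappa_\theta(A+B,N)
=\kappa_{\theta/2}(A,N)\,\kappa_{\theta/2}(B,N)\,\kappa_\theta(C,S^{-1}).
$$
The integral of the last factor with respect to $\vol(dS)$ does not depend on $C$. Hence the new path has a density of the form \eqref{eq:pathdensity}, which proves the first assertion.

The identity also shows that, given the new path, $S^{-1}$ has the law of $C^{1/2}VC^{1/2}$. By rotation invariance,
$$
\omega:=(S^{-1})_{dd}/C_{dd}
$$
has the law of $V_{11}$, that is, $1/\omega\sim\mathrm{Gamma}(2\alpha)$, and $\omega$ is independent of the new path. Each flip uses only the current path and a new weight. By induction, the variables $\omega$ of all the flips are i.i.d.\ and independent of the final path.

Now $1/\sfz=(\sfZ^{-1})_{dd}$, so at each flip
$$
\frac1{\sfz(n-1,j)}=\omega\Big(\frac1{\sfz(n,j-1)}+\frac1{\sfz(n,j+1)}\Big).
$$
These relations and $\sfz(0,0)=1$ determine the original array below the final path from the variables $\omega$ and the successive ratios of $\sfz$ along that path. Those ratios are independent. Their law is $\mathrm{Gamma}(\alpha+\lambda_d)$ on down steps, and the reciprocal of $\mathrm{Gamma}(\alpha-\lambda_d)$ on up steps. This description involves only $\alpha$ and $\lambda_d$.
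\end{proof}

\subsection{Stationary solutions}

\begin{thm}\label{thm:stationary}
Let $\lambda\in\R^d$, and let $Z$ be the solution of \eqref{eq:mshe} starting from $B^\lambda$, taken independent of the noise.
\begin{itemize}
\item[(1)] For each $t>0$, the process $x\mapsto\ell(Z(t,0))^{-1}Z(t,x)\,\ell(Z(t,0))^{-\top}$ has the law of $B^\lambda$.
\item[(2)] For each $i$, the field $h_i(Z)$ on $(0,\infty)\times\R$ has the law of $\log u$, where $u$ solves the scalar equation \eqref{eq:she} and $\log u(0,\cdot)$ is a two-sided standard Brownian motion with drift $\lambda_i$.
\end{itemize}
\end{thm}

\begin{rem}
Assertion (2) concerns each $i$ separately, and we do not claim that the $d$ fields are independent. It transfers every distributional result on the stationary KPZ equation to $h_i(Z)$. For instance, by the theorem of Borodin, Corwin, Ferrari, and Vet\H{o} \cite{BCFV15},
$$
\Big(\frac2t\Big)^{1/3}\Big(h_i\big(Z(t,-\lambda_it)\big)+\frac t{24}+\frac{\lambda_i^2t}2\Big)
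$$
converges in law to the Baik--Rains distribution as $t\to\infty$.
\end{rem}

\begin{proof}
Let $Z^\eps$ be the polymer of Lemma \ref{lem:burke}. At time zero, the increments of $\ell(Z^\eps(0,\cdot))$ over the distance $2\eps$ are independent copies of $G=U_+U_-^{-1}$. Write $U_\pm=\sqrt\alpha(I+X_\pm)$. Then $X_\pm=O(\sqrt\eps)$ in each $L^k$. Up to errors $o(\eps)$,
$$
\E X_\pm=\eps\big(\pm\tfrac12\diag\lambda-\tfrac18I\big),\qquad\E X_\pm^2=\tfrac\eps4I,
$$
and the entries of $X_\pm$ have variance $\eps/4$ on the diagonal and $\eps/2$ below it. From the expansion $G=I+X_+-X_-+X_-^2-X_+X_-+O(\eps^{3/2})$, we get
$$
\E G=I+2\eps\big(\tfrac12\diag\lambda+\tfrac18I\big)+o(\eps).
$$
The covariance of $G$ is that of $\beta(2\eps)$, up to $o(\eps)$. To the left of the origin the increments are copies of $G^{-1}=U_-U_+^{-1}$, for which the same formulas hold with $-\lambda$. The diffusion approximation of Markov chains \cite[Theorem 11.2.3]{SV79} shows that $Z^\eps(0,\cdot)\to B^\lambda$ in law, locally uniformly.

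The means of $GG^\top$ and $G^{-1}G^{-\top}$ are at most $(1+C\eps)I$, so $\E\tr Z^\eps(0,x)\lesssim e^{C|x|}$. By Theorem \ref{thm:law} and Remark \ref{rem:random}, $Z^\eps\to Z$ in law. Since $Z$ takes values in $\bbS_{++}$, we may apply the maps $\ell$ and $h_i$ to this convergence.

For even $n$, the zigzag between the levels $n$ and $n-1$ is stationary by Lemma \ref{lem:burke}. Hence $Z^\eps(\eps^2n,\cdot)$, normalized at the origin as in (1), has the law of $Z^\eps(0,\cdot)$. Letting $\eps\downarrow0$ with $\eps^2n\to t$ proves (1).

By the same lemma, on the lattice $h_d(Z^\eps)$ has the law of the logarithm of the scalar polymer with drift $\lambda_d$. Indeed, neither $\alpha$ nor the normalization $\eps^n$ depends on $d$. Passing to the limit in both models proves (2) for $i=d$. For $i<d$, the leading $i\times i$ block of $B^\lambda$ is the Brownian motion with drift vector $(\lambda_1,\dots,\lambda_i)$. By Lemma \ref{lem:congruence}, the corresponding block of $Z$ is a martingale solution, and the case already proved applies to it.
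\end{proof}

Finally we prove the invariance predicted in \cite{KLD24}. The Riemannian Brownian motion on $\bbS_{++}$, for the metric $\tr(X^{-1}dX\,X^{-1}dX)$, is the diffusion
\begin{align}\label{eq:riemann}
dX=X^{1/2}\,d(\beta+\beta^\top)\,X^{1/2}+\tfrac{d+1}4X\,dx.
\end{align}
Here $\beta+\beta^\top$ is a standard Brownian motion in $\bbS$. The drift is read off from the normal coordinates $X=e^H$ at $I$, since $\frac12\sum_iE_i^2=\frac{d+1}4I$.

\begin{thm}\label{thm:riemann}
Let $(X(x))_{x\ge0}$ and $(X(-x))_{x\ge0}$ be independent Riemannian Brownian motions starting from $I$, and let $c\in\R$. If $Z$ solves \eqref{eq:mshe} with $Z(0,x)=e^{cx}X(x)$, independent of the noise, then for each $t>0$,
$$
Z(t,0)^{-1/2}\,Z(t,\cdot)\,Z(t,0)^{-1/2}\ \overset{\rm law}=\ Z(0,\cdot).
$$
\end{thm}

\begin{proof}
Let $O$ be a Haar distributed orthogonal matrix, independent of everything else. We first show that $OB^\rho O^\top$ has the law of $X$. For $x\ge0$, It\^o's formula and \eqref{eq:L} give
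$$
dB^\lambda=L^\lambda\big(d(\beta+\beta^\top)+\diag(\lambda_i+\tfrac i2)\,dx\big)(L^\lambda)^\top.
$$
For $\lambda=\rho$, this diffusion has the generator of \eqref{eq:riemann}, whose law is rotation invariant. So the right half of $OB^\rho O^\top$ is a Riemannian Brownian motion, independent of $O$ and of the left half.

The left half of $B^\rho$ has drift vector $-\rho$. By Girsanov's theorem, its law on $[0,x]$ has density $\chi_{-2\rho}(X(x))$ with respect to the Riemannian Brownian motion. It therefore suffices to show that
\begin{align}\label{eq:poisson}
\E\,\chi_{-2\rho}(O^\top AO)=1,\qquad A\in\bbS_{++}.
\end{align}
This is the classical normalization of the Poisson kernel, and we check it by induction on $d$. The function $\chi_{-2\rho}=D_d^{(d-1)/2}\prod_{i<d}D_i^{-1}$ is the product of the analogous function of the leading block of size $d-1$ and of $(\det A)^{-1/2}((A^{-1})_{dd})^{-d/2}$. Averaging over the orthogonal group of the first $d-1$ coordinates removes the former factor. The latter has mean one by \eqref{eq:sphere}, applied to $A^{-1}$. This proves \eqref{eq:poisson}.

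Set $\lambda_i=\rho_i+c$, so that $B^\lambda$ has the law of $e^{cx}B^\rho(x)$, and let $\tilde Z$ be the solution starting from $B^\lambda$. By Lemma \ref{lem:congruence} and uniqueness in law, we may take $Z=O\tilde ZO^\top$. Then the process in the statement is the normalized process of Theorem \ref{thm:stationary}-(1) for $\tilde Z$, conjugated by the orthogonal matrix $O\tilde Z(t,0)^{-1/2}\ell(\tilde Z(t,0))$. This matrix is Haar distributed and independent of $\tilde Z$. Hence the process has the law of $OB^\lambda O^\top$, which is the law of $Z(0,\cdot)$.
\end{proof}

\end{document}
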